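\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}

\begin{document}
\title[Numerically pluricanonical coverings]
{On deformations of numerically pluricanonical cyclic coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Kharlamov and Kulikov on
cyclic coverings of rigid surfaces. The results on deformations and
moduli of coverings of Miyaoka--Yau surfaces are derived from one
curvature formula for the ball, with no use of the rigidity theorems
of Mostow and Siu, of Nori's theorem, or of Seiberg--Witten theory.
The description of the moduli space of double coverings is obtained
with no restriction on the degree of the branch curve.
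\end{abstract}
\maketitle

\section*{Introduction}

This article is concerned with the coverings studied by Kharlamov
and Kulikov in \cite{KK}. Let $X$ be a smooth complex projective
surface, $L$ a line bundle on $X$, $d\ge2$, and $s$ a section of
$dL$ whose divisor $B$ is smooth and irreducible. The equation
$w^d=s$ defines a smooth surface $Y$ in the total space of $L$. The
projection $f:Y\to X$ is a \emph{totally ramified cyclic covering},
and every such covering branched along $B$ arises in this way. A
generator $\sigma$ of the Galois group fixes the curve
$R=f^{-1}(B)$ pointwise, the group acts freely outside $R$, and
\begin{equation}\label{K}
f^*B=dR,\qquad K_Y=f^*(K_X+(d-1)L),\qquad
f_*\cO_Y(K_Y)=\bigoplus_{i=0}^{d-1}\cO_X(K_X+iL)
\end{equation}
(see \cite[I.17]{BHPV}). When $X$ is of general type, the covering
is called \emph{numerically $(d,m)$-canonical}, $m\ge1$, if $L$ is
numerically equivalent to $mK_X$. In that case $L=mK_X+\alpha$, and
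we call $a=c_1(\alpha)\in\operatorname{Tor}H^2(X,\Z)$ the
\emph{torsion class} of $f$.

A \emph{Miyaoka--Yau surface} is a surface of general type with
$c_1^2=3c_2$, or equivalently a smooth compact quotient of the ball
by a freely acting group. Its canonical class is ample and it
contains no rational curves. We write $k_V=c_1(K_V)\in H^2(V,\Z)$,
and $\bar V$ for the complex conjugate of a surface $V$.
\emph{Deformation equivalence} is the equivalence relation generated
by being fibres of a smooth proper holomorphic family over a disc.

The main theorems of \cite{KK} on coverings of rigid surfaces are
Theorems 4--7 there (we use the numbering of the arXiv version). We
prove all of them, in two groups.

First, we treat deformations of coverings of a Miyaoka--Yau surface
$X$. The deformation class of $Y$ determines $X$, so $Y$ cannot be
deformed to $\bar Y$ unless $X\simeq\bar X$ (Theorem \ref{def} and
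Corollary \ref{conj}). For $d=2$ the connected component of $[Y]$ in
the moduli space consists of double coverings of $X$, and it is
irreducible and uniruled (Theorem \ref{moduli}). The proofs in
\cite{KK} use Nori's weak Lefschetz theorem, Mostow rigidity, and
Siu's theorem on harmonic maps. Their description of the moduli
space also quotes a result proved by Seiberg--Witten theory and a
numerical version of Bombieri's theorem, and it assumes $2m\ge5$. We
use instead two consequences of the positivity of $\Omega^1_X$: a
map from $Y$ to a Miyaoka--Yau surface factors through $f$
(Proposition \ref{factor}), and a map onto a Miyaoka--Yau surface
deforms with its source (Proposition \ref{persist}). The assumption
$2m\ge5$ disappears.

Second, we treat the two statements that are topological in nature:
the theorem on conjugates for an arbitrary aspherical Mostow rigid
surface (Theorem \ref{rigid}), and the theorem on diffeomorphisms
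(Theorem \ref{diff}). Here the final deductions follow \cite{KK},
and the gain is in what they rest on. Nori's theorem is replaced by
the classical Lefschetz theorem (Proposition \ref{pi}), and Siu's
theorem is not needed. Mostow rigidity and Seiberg--Witten theory
are invoked only for Theorem \ref{diff}. The two other theorems
announced in the introduction of \cite{KK} are recovered in Remarks
\ref{r1} and \ref{r2}.

Our tools have known antecedents. Proposition \ref{factor} uses the
mechanism of the uniqueness statements in Litt's non-abelian
Lefschetz theorems \cite{Li}, and it is close to a lemma of Sommese
on ramification curves (see \cite{Wa}). Proposition \ref{pi} is
known, cf.\ \cite{Co,PT,KK}. Our proof combines an observation of
Pardini and Tovena \cite[Lemma 3.5]{PT} with the idea of Armstrong's
theorem \cite{Ar}. Proposition \ref{persist} can be deduced from
Siu's theorem \cite{Siu}. We prove it directly, by the usual open
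and closed argument of deformation theory (cf.\ \cite{Ho,Ca}), from
a pulled-back form of the vanishing theorem of Calabi and Vesentini
\cite{CV}.

\section{Totally ramified cyclic coverings: holomorphic maps and
fundamental groups}

In this section $f:Y\to X$ is a totally ramified cyclic covering
whose branch curve $B$ is ample. Then $R$ is ample as well.

\begin{prop}\label{factor}
Every holomorphic map $g$ from $Y$ to a Miyaoka--Yau surface $X'$
has the form $\psi\circ f$ with $\psi:X\to X'$ holomorphic.
\end{prop}

Recall the definition of Nakano positivity \cite[V.12, VII.6]{De}.
Near a given point, a Hermitian holomorphic bundle $E$ has a
holomorphic frame with
$\langle e_\mu,e_\nu\rangle=\delta_{\mu\nu}-\sum
c_{jk\mu\nu}z_j\bar z_k+O(|z|^3)$. Its curvature at that point is
the Hermitian form
$\theta_E(u)=\sum c_{jk\mu\nu}u_{j\mu}\bar u_{k\nu}$ on $T\otimes E$.
The bundle is \emph{Nakano positive} if $\theta_E$ is positive
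definite everywhere. In that case, for any map of a smooth compact
curve to the base, every quotient line bundle of the pull-back of
$E$ has degree $\ge0$, since curvature increases in quotients.

\begin{lem}\label{curv}
The cotangent bundle of a Miyaoka--Yau surface is Nakano positive.
\end{lem}
\begin{proof}
The invariant metric of the ball, with potential $-\log(1-|z|^2)$,
induces on $1$-forms the metric
\[
\langle dz_\mu,dz_\nu\rangle=(1-|z|^2)(\delta_{\mu\nu}-z_\mu\bar z_\nu).
\]
So at the origin
$c_{jk\mu\nu}=\delta_{jk}\delta_{\mu\nu}+\delta_{j\mu}\delta_{k\nu}$
and $\theta(u)=\sum|u_{j\mu}|^2+|\sum u_{jj}|^2$. The ball is
homogeneous, so the same holds at every point.
\end{proof}

\begin{proof}[Proof of Proposition \ref{factor}]
Since $X=Y/\langle\sigma\rangle$, we must show that
$g\circ\sigma=g$. Suppose not. The map
$F=(g,g\circ\sigma):Y\to X'\times X'$ sends $R$, but not all of $Y$,
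into the diagonal. Let $I$ be the ideal sheaf of the diagonal, and
let $n\ge1$ be the largest integer such that $F^*I\to\cO_Y$ takes
values in $\cO_Y(-nR)$. As $I/I^2=\Omega^1_{X'}$, restriction to $R$
gives a nonzero homomorphism
\[
g^*\Omega^1_{X'}|_R\longrightarrow\cO_Y(-nR)|_R .
\]
Its image is a quotient line bundle of degree at most $-nR^2<0$.
This contradicts Lemma \ref{curv}.
\end{proof}

\begin{prop}\label{pi}
The map $f_*:\pi_1(Y)\to\pi_1(X)$ is an isomorphism, and
$f^*:H^2(X,\Z)\to H^2(Y,\Z)$ is injective.
\end{prop}
\begin{proof}
The map $f$ lifts to the connected unramified covering of $X$ defined
by the image of $f_*$. The lift is open and has compact image, so it
is onto. A point of $B$ has only one preimage in $Y$, so this
covering has one sheet. Thus $f_*$ is surjective.

Let $\tilde Y\to Y$ be the universal covering and $\Gamma$ its group.
By the Lefschetz theorem for a smooth ample divisor \cite{Bo},
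$\pi_1(R)\to\pi_1(Y)$ is onto. Hence the preimage
$\tilde R\subset\tilde Y$ of $R$ is connected. Lift $\sigma$ to a map
$\tilde\sigma$ fixing one point of $\tilde R$. By uniqueness of
lifts, $\tilde\sigma$ fixes $\tilde R$ pointwise, has order $d$, and
coincides with $\gamma\tilde\sigma\gamma^{-1}$ for every
$\gamma\in\Gamma$. So $\Gamma$ acts properly discontinuously on
$Q=\tilde Y/\langle\tilde\sigma\rangle$, with quotient $X$.

This action is free. Indeed, if $\gamma z=\tilde\sigma^jz$ with
$0\le j<d$, then $\sigma^j$ fixes the image of $z$ in $Y$. So $j=0$
or $z\in\tilde R$, and in both cases $\gamma z=z$ and $\gamma=1$.
Therefore $Q\to X$ is an unramified covering. Now lift a loop in $Y$
to a path from $z$ to $\gamma z$ in $\tilde Y$. If the loop becomes
contractible in $X$, the path becomes closed in $Q$, whence
$\gamma=1$. Thus $f_*$ is injective.

Finally, the kernel of $f^*$ on $H^2$ is killed by $d=\deg f$. On the
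torsion subgroups
$\operatorname{Tor}H^2=\operatorname{Ext}(H_1,\Z)$ the map $f^*$ is
bijective, because $f_*$ is bijective on $H_1$.
\end{proof}

\section{Deformations of maps onto Miyaoka--Yau surfaces}

\begin{prop}\label{persist}
Let $f:Y\to X$ be a surjective holomorphic map from a smooth compact
surface to a Miyaoka--Yau surface, and let $Z$ be deformation
equivalent to $Y$. Then there are an orientation preserving
diffeomorphism $\varphi:Z\to Y$ with $\varphi^*k_Y=k_Z$ and a
holomorphic map $h:Z\to X$ homotopic to $f\circ\varphi$.
\end{prop}

\begin{lem}\label{van}
If $h:Z\to X$ is a surjective holomorphic map from a smooth compact
surface to a Miyaoka--Yau surface, then $H^1(Z,h^*T_X)=0$.
\end{lem}
\begin{proof}
Since $(h^*K_X)^2>0$, the surface $Z$ is projective
\cite[IV.6]{BHPV}. Fix a K\"ahler metric on it and put
$E=h^*\Omega^1_X$. By Serre duality, it suffices to show that every
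harmonic $E$-valued $(2,1)$-form $u$ is zero. Regard $u$ pointwise as
an element of $T_Z\otimes E$ by means of the metric. The
Bochner--Kodaira--Nakano inequality \cite[VII.2, VII.7]{De} says that
\[
\int_Z\theta_E(u)\,dV\le\|\bar\partial u\|^2+\|\bar\partial^*u\|^2=0 .
\]
By Lemma \ref{curv}, $\theta_E$ is positive definite on the dense
open set where $h$ is locally biholomorphic. So $u$ vanishes on this
set, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Proposition \ref{persist}]
It is enough to consider one family $\{Z_t\}$ over a disc $D$, with
$Z_0=Y$. A $C^\infty$ trivialization identifies all the $Z_t$ with
$Y$, preserving the orientation and the class $k$. Let $S\subset D$
be the set of those $t$ for which there is a holomorphic map
$Z_t\to X$ homotopic to $f$. Such a map has positive degree, so it is
surjective. We have $0\in S$, and we show that $S$ is open and
closed.

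Kodaira's stability theorem \cite{Ko} states that, in a smooth family
of complex manifolds, a compact submanifold of one fibre whose normal
bundle has $H^1=0$ extends to a holomorphic family of submanifolds of
the nearby fibres. If $t\in S$, the graph of $h:Z_t\to X$ in
$Z_t\times X$ has normal bundle $h^*T_X$, so the theorem applies by
Lemma \ref{van}. A small deformation of a graph is a graph. Hence $S$
is open.

Let $t_n\in S$ tend to $t\in D$, with maps $h_n:Z_{t_n}\to X$. Cover
$Z_t$ by finitely many coordinate polydiscs which, by means of
relative coordinates on the family, serve as charts of all nearby
fibres. On each polydisc, lift $h_n$ to the ball so that the centre
goes into a fixed compact set; this is possible since $X$ is compact.
By Montel's theorem, a subsequence of the lifts converges locally
uniformly. By the maximum principle, the limit takes values in the
open ball. Thus a subsequence of $h_n$ converges uniformly to a
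holomorphic map $Z_t\to X$. Uniformly close maps are homotopic, so
$t\in S$.
\end{proof}

\section{Cyclic coverings of Miyaoka--Yau surfaces}

The next theorem contains Theorem 5 of \cite{KK} (take
$X_2=\bar X_1$) and the deformation part of Theorem 4 there (take
$X_2=X_1$).

\begin{thm}\label{def}
Let $f_i:Y_i\to X_i$, $i=1,2$, be numerically $(d,m)$-canonical
coverings of Miyaoka--Yau surfaces, with torsion classes $a_i$. If
$Y_1$ and $Y_2$ are deformation equivalent, then there is an
isomorphism $\psi:X_1\to X_2$ such that $(d-1)(\psi^*a_2-a_1)=0$. In
particular, $\psi^*a_2=a_1$ if the orders of $a_1$ and $a_2$ are
prime to $d-1$, which is always so for $d=2$.
\end{thm}
\begin{proof}
Proposition \ref{persist} gives $\varphi:Y_1\to Y_2$ and a holomorphic
map $h:Y_1\to X_2$ homotopic to $f_2\circ\varphi$. By Proposition
\ref{factor}, $h=\psi\circ f_1$. Both $h$ and $f_1$ have degree $d$,
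so $\psi$ is birational. It is an isomorphism because $X_1$ has no
rational curves.

Put $r=(d-1)m+1$. By (\ref{K}),
\begin{equation}\label{k}
k_{Y_i}=f_i^*\bigl(rk_{X_i}+(d-1)a_i\bigr).
\end{equation}
Since $\varphi^*f_2^*=f_1^*\psi^*$ and $\psi^*k_{X_2}=k_{X_1}$, the
equality $\varphi^*k_{Y_2}=k_{Y_1}$ becomes
$f_1^*\bigl((d-1)(\psi^*a_2-a_1)\bigr)=0$. It remains to apply
Proposition \ref{pi}.
\end{proof}

\begin{cor}\label{conj}
Let $Y$ be a numerically $(d,m)$-canonical covering of a Miyaoka--Yau
surface $X$ that has no anti-holomorphic automorphism. Then $Y$ is
not deformation equivalent to $\bar Y$, and no surface deformation
equivalent to $Y$ has an anti-holomorphic automorphism.
\end{cor}
\begin{proof}
For the first claim, apply Theorem \ref{def} to $Y\to X$ and
$\bar Y\to\bar X$. For the second, if $Z$ is deformation equivalent
to $Y$ and $Z\simeq\bar Z$, then $Y$ is deformation equivalent to
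$\bar Y$.
\end{proof}

We turn to Theorem 6 of \cite{KK} and use the following standard
facts (see \cite[III.7, V.22, VII]{BHPV} and \cite{Ca}). The
canonical model of a minimal surface of general type is obtained by
contracting the curves orthogonal to $K$. It has only rational double
points and a finite automorphism group. Canonical models have a
coarse moduli space, whose connected components correspond to the
deformation classes of their minimal resolutions. A normal double
covering of $X$ has an equation $w^2=s'$ in a line bundle $L'$, with
$\operatorname{div}s'$ reduced. It has only rational double points if
and only if this curve has only $ADE$ singularities, and this is a
Zariski open condition on $(L',s')$.

\begin{thm}\label{moduli}
Let $f:Y\to X$ be a numerically $(2,m)$-canonical covering of a
Miyaoka--Yau surface, defined by $L$, with any $m\ge1$.

{\rm(1)} The canonical model of every surface $Z$ deformation
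equivalent to $Y$ is a double covering of $X$ defined by a line
bundle $L'$ with $c_1(L')=c_1(L)$, and branched along a reduced curve
$B'\in|2L'|$ with at most $ADE$ singularities.

{\rm(2)} The connected component $M$ of the moduli space that
contains $[Y]$ is irreducible of dimension $m(2m-1)K_X^2+p_g(X)$. It
is uniruled, so $\kappa(M)=-\infty$. If $q(X)=0$, it is unirational.
\end{thm}
\begin{proof}
(1) Take $\varphi$ and $h:Z\to X$ from Proposition \ref{persist}. Then
$\deg h=2$ and
\[
k_Z=\varphi^*k_Y=h^*\bigl(k_X+c_1(L)\bigr).
\]
As $K_X+L$ is ample, $Z$ is minimal of general type, and $h$
contracts exactly the curves orthogonal to $K_Z$. So in the Stein
factorization $Z\to W\to X$ the surface $W$ is the canonical model.
Hence $W\to X$ is a double covering given by a pair $(L',B')$ with
$B'$ as stated. Since $K_Z$ is the pull-back of $K_W$, we also have
$k_Z=h^*(k_X+c_1(L'))$. By Proposition \ref{pi}, $h^*=\varphi^*f^*$ is
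injective on $H^2(X,\Z)$. Therefore $c_1(L')=c_1(L)$.

(2) The line bundles $L'$ with $c_1(L')=c_1(L)$ form a translate $A$
of $\operatorname{Pic}^0(X)$, of dimension $q(X)$. For each of them
$2L'-K_X$ is ample, so by Kodaira vanishing and Riemann--Roch
\[
\dim|2L'|=N:=m(2m-1)K_X^2+p_g(X)-q(X)>0 .
\]
By means of a Poincar\'e bundle on $X\times A$, the pairs $(L',B')$
with $B'\in|2L'|$ therefore form a Zariski locally trivial
$\mathbb P^N$-bundle over $A$. Let $U$ be its open subset where $B'$
is reduced with at most $ADE$ singularities. It contains $(L,B)$, so
it is irreducible and birational to $A\times\mathbb P^N$.

Zariski locally on $U$, the equation $w^2=s'$ defines a flat family
of surfaces with rational double points and ample canonical class.
This gives a morphism from $U$ to the moduli space. Its image is
connected and contains $[Y]$, so by (1) the image is $M$.

The fibres of $U\to M$ are finite. Indeed, a point of $U$ over $[W]$
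is determined by the covering map $W\to X$. That map is determined by
an involution $\iota$ of $W$ and an isomorphism $W/\iota\to X$, and
the groups $\operatorname{Aut}W$ and $\operatorname{Aut}X$ are finite.

So $M$ is irreducible, $\dim M=N+q(X)$, and there is a dominant
generically finite rational map
$A\times\mathbb P^N\dashrightarrow M$. Hence $M$ is uniruled. If
$q(X)=0$, then $A$ is a point and $M$ is unirational.
\end{proof}

\section{Coverings of Mostow rigid surfaces and anti-holomorphic
automorphisms}

Following \cite{KK}, call $X$ \emph{Mostow strongly rigid} if each of
its self homotopy equivalences is homotopic to a holomorphic or an
anti-holomorphic map. In this section $X$ is a Mostow strongly rigid
surface of general type which is a $K(\pi,1)$. Since $\pi_2(X)=0$, it
contains no rational curves, and so $K_X$ is ample. The group
$\operatorname{Kl}(X)$ of its holomorphic and anti-holomorphic
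automorphisms is finite, because $\operatorname{Aut}X$ is.

\begin{lem}\label{desc}
Let $f_i:Y_i\to X$, $i=1,2$, be numerically $(d,m)$-canonical
coverings. For every homeomorphism $\varphi:Y_1\to Y_2$ there is
$\psi\in\operatorname{Kl}(X)$ such that $f_2\circ\varphi$ is homotopic
to $\psi\circ f_1$.
\end{lem}
\begin{proof}
Homotopy classes of maps to a $K(\pi,1)$ correspond to conjugacy
classes of homomorphisms of fundamental groups. By Proposition
\ref{pi}, the automorphism $f_{2*}\varphi_*f_{1*}^{-1}$ of $\pi$ is
defined. It is induced by a homotopy equivalence $\psi$, which then
has the required homotopy property. By rigidity we may take $\psi$
holomorphic or anti-holomorphic. It has degree one and $X$ has no
rational curves, so $\psi\in\operatorname{Kl}(X)$.
\end{proof}

The following is Theorem 7 of \cite{KK}.

\begin{thm}\label{rigid}
Suppose that $\operatorname{Out}\pi$ has no elements of even order.
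Then a numerically $(d,m)$-canonical covering $Y$ of $X$ is never
deformation equivalent to $\bar Y$, and no surface deformation
equivalent to $Y$ has an anti-holomorphic automorphism.
\end{thm}
\begin{proof}
As in Corollary \ref{conj}, it suffices to prove the first claim. A
deformation equivalence between $Y$ and $\bar Y$ gives a
diffeomorphism $\varphi$ of $Y$ with $\varphi^*k_Y=-k_Y$. Take $\psi$
from Lemma \ref{desc}. Over $\mathbb Q$ we have $k_Y=rf^*k_X$ with
$r=(d-1)m+1$, and $f^*$ is injective. So $\psi^*k_X=-k_X\ne0$ in
$H^2(X,\mathbb Q)$. The class of $\psi$ in $\operatorname{Out}\pi$ has
some finite order $n$, and $\psi^n$ is homotopic to the identity.
Hence $(-1)^nk_X=k_X$ and $n$ is even, a contradiction.
\end{proof}

The remaining part of Theorem 4 of \cite{KK} concerns
diffeomorphisms. For it we quote, as \cite{KK} does, two results.
Miyaoka--Yau surfaces are Mostow strongly rigid \cite{Mo}. An
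orientation preserving diffeomorphism between minimal surfaces of
general type with $p_g>0$ preserves the integral class $k$ up to sign
\cite{Wi,FM}.

\begin{thm}\label{diff}
Let $f_i:Y_i\to X$, $i=1,2$, be numerically $(d,m)$-canonical
coverings of a Miyaoka--Yau surface, whose torsion classes $a_i$ have
orders prime to $d-1$. If there is an orientation preserving
diffeomorphism $\varphi:Y_1\to Y_2$, then
$\psi^*a_2=\varepsilon a_1$ for some $\psi\in\operatorname{Kl}(X)$,
where $\varepsilon=1$ if $\psi$ is holomorphic and $\varepsilon=-1$
otherwise.
\end{thm}
\begin{proof}
By (\ref{K}), $K_{Y_i}$ is ample and
$p_g(Y_i)\ge h^0(K_X+L_i)=\chi(\cO_X)+\binom{m+1}2K_X^2>0$. So
$\varphi^*k_{Y_2}=\pm k_{Y_1}$. Take $\psi$ from Lemma \ref{desc}; it
satisfies $\psi^*k_X=\varepsilon k_X$. By (\ref{k}) and Proposition
\ref{pi},
\[
\varepsilon rk_X+(d-1)\psi^*a_2=\pm\bigl(rk_X+(d-1)a_1\bigr).
\]
Modulo torsion, this shows that the sign is $\varepsilon$. Then
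$\psi^*a_2-\varepsilon a_1$ is killed by $d-1$ and has order prime to
$d-1$, so it is zero.
\end{proof}

In the two concluding remarks $X$ is any minimal surface of general
type.

\begin{rem}\label{r1}
If only $B^2>0$, then $f^*$ is still bijective on
$\operatorname{Tor}H^2$. To see this, repeat the proof of Proposition
\ref{pi} for the finite covering $\tilde Y\to Y$ with group
$H_1(Y,\Z/l\Z)$. The map $\sigma$ lifts to it, as it is defined by a
characteristic subgroup. The components of $\tilde R$ are disjoint
and have positive squares, so $\tilde R$ is connected by the Hodge
index theorem. Thus $\ker f_*$ dies in $H_1(Y,\Z/l\Z)$ for every $l$,
and $f_*$ is bijective on $H_1$.

This gives Theorem 1 of \cite{KK}, by the argument used there. Let
$m=dn+1$ with $n\ge1$, let $d\alpha=0$ in $\operatorname{Pic}X$, and
suppose that $c_1(\alpha)$ is not divisible by $d$ in
$\operatorname{Tor}H^2(X,\Z)$. Since $dm\ge5$, Bombieri's theorem
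\cite[VII.5]{BHPV} provides a smooth irreducible $B\in|dmK_X|$. The
coverings with $L=mK_X$ and $L=mK_X+\alpha$ have the same Chern
numbers. As $d$ divides $r=(d-1)m+1$, formula (\ref{k}) shows that
$k_Y$ is divisible by $d$ for the first and not for the second. So
they lie in different connected components of the moduli space.
\end{rem}

\begin{rem}\label{r2}
If $d=2$ and $p_g(X)=0$, then (\ref{K}) gives
$H^0(Y,K_Y)=f^*H^0(X,K_X+L)$. Hence the canonical map of $Y$ factors
through $f$, which is Theorem 3 of \cite{KK}.
\end{rem}

\end{document}
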